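\documentclass[11pt]{article}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oX}{\overline{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp asymptotics of the least squares drift estimator for nonlinear
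stochastic differential equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least squares estimator of the drift parameter of a dissipative
nonlinear system with additive fractional noise, for every Hurst parameter
$H\in(0,1)$. Hu, Nualart and Zhou proved its strong consistency for $H>\frac14$.
We show that for $H\le\frac14$ the estimator exists if and only if the drift
fields are gradients in the directions of the noise, and that it is then strongly
consistent. Under their smoothness and dissipativity assumptions we also find,
for every $H$, the exact rate of convergence and the limit law, which is Gaussian
or of Rosenblatt type. The proofs rest on an expansion of the divergence integral
into finitely many Hermite sums and a martingale.
\end{abstract}

\textbf{Keywords.} Fractional Brownian motion, parameter estimation, extended
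divergence, strong consistency, central and non-central limit theorems, law of
the iterated logarithm.

\section{Introduction and main results}

This paper concerns the estimation of $\theta\in\R^l$ in the stochastic
differential equation (SDE)
\begin{equation}\label{sde}
dX_t=-f(X_t)\theta\,dt+\sigma\,dB_t,\qquad X_0=x_0\in\R^m,
\end{equation}
from one trajectory observed on $[0,T]$. Here $B$ is a $d$-dimensional fractional
Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, $\sigma$ is a nonzero
$m\times d$ matrix, and $f=(f_1,\dots,f_l)$ with $f_j:\R^m\to\R^m$. The least
squares estimator of Hu, Nualart and Zhou \cite{hnz} is
\begin{equation}\label{lse}
\hat\theta_T=\theta-\frac1T\,\Gamma_T^{-1}Z_T,\qquad
\Gamma_T=\frac1T\int_0^T(f^{tr}f)(X_t)\,dt,\qquad
Z_T=\int_0^Tf^{tr}(X_t)\sigma\,dB_t ,
\end{equation}
where $Z_T$ is a divergence (Skorohod) integral. They proved that
$\hat\theta_T\to\theta$ almost surely when $H>\frac14$. We determine what happens
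for $H\le\frac14$, and we find the rate and the limit law for all $H$.

Let $\cC^k_p$ be the class of $\cC^k$ functions whose derivatives of order
$0,\dots,k$ have polynomial growth. The following hypothesis, which is that of
\cite{hnz}, is assumed throughout.

\begin{hypo}\label{hyp}
The entries of $f$ are in $\cC^1_p$ if $H\ge\frac12$, and in $\cC^2_p$ if
$H<\frac12$. There is $L>0$ such that $b:=f\theta$ satisfies
\begin{equation}\label{diss}
\langle\nabla b(x)z,z\rangle\ge L|z|^2,\qquad x,z\in\R^m .
\end{equation}
\end{hypo}

For small $H$ we understand $Z_T$ in the extended sense of Definition \ref{def},
which agrees with the Skorohod integral whenever the latter exists. Let $\cA$ be
the closure of the union of the supports of the laws of $X_t$, $t>0$, and
consider the condition
\begin{equation}\label{sym}
\sigma^{tr}\nabla f_j(x)\,\sigma\ \text{ is symmetric for all $x\in\cA$ and
$j=1,\dots,l$.}
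\end{equation}
It holds automatically if $\sigma$ has rank one, in particular for scalar
equations. If $\sigma$ has rank $m$, then $\cA=\R^m$ and \eqref{sym} says that
each $f_j$ is a gradient.

\begin{theorem}\label{t.exist}
If $H>\frac14$ or \eqref{sym} holds, then $Z_T$ exists for every $T$. If
$H\le\frac14$ and \eqref{sym} fails, then $Z_T$ does not exist for any
sufficiently large $T$, nor for any $T>0$ when $\sigma$ has rank $m$.
\end{theorem}

The limit law depends on how the system responds to a constant force. For
$y\in\R^d$, let $\oX^{(y)}$ be the stationary solution of the equation driven by
$B_t+yt$, and let $\oX=\oX^{(0)}$. Put
\[
\Gamma=\E\,(f^{tr}f)(\oX_0),\qquad
\Psi(y)=\E\big[f^{tr}(\oX^{(y)}_0)\big]\sigma y\in\R^l .
\]
We will see that $\Psi(y)=\Psi_1(y)+\Psi_2(y)+o(|y|^2)$, where $\Psi_n$ is a
homogeneous polynomial of degree $n$ and $\Psi_1(y)=\E[f^{tr}(\oX_0)]\sigma y$.
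For a homogeneous polynomial $P$ of degree $n$ and a centered Gaussian vector $Y$,
let $P^\diamond(Y)$ be the projection of $P(Y)$ on the $n$th Wiener chaos. When
$n(1-H)<\frac12$, the Hermite variable
\begin{equation}\label{herm}
\cZ(P)=\lim_{k\to\infty}k^{n-1}\sum_{i=0}^{k-1}P^\diamond(B_{(i+1)/k}-B_{i/k})
\end{equation}
exists in $L^2$. For $n=2$ and scalar $P$, it is a linear combination of
independent Rosenblatt variables. Our main result is the following.

\begin{theorem}\label{t.main}
Let $H\in(0,1)$, and assume \eqref{sym} if $H\le\frac14$. Suppose that $\Gamma$ is
invertible. Then $\hat\theta_T\to\theta$ almost surely. More precisely, define
$r_T$ and $U$ by
\[
\begin{array}{clll}
{\rm(a)}& H>\frac12,\ \Psi_1\ne0: & r_T=T^{1-H}, & U=\Psi_1(B_1);\\[3pt]
{\rm(b)}& H\le\frac12,\text{ or }H<\frac34\text{ and }\Psi_1=0: & r_T=\sqrt T,
 & U\sim\cN(0,\Sigma);\\[3pt]
{\rm(c)}& H=\frac34,\ \Psi_1=0: & r_T=\sqrt{T/\log T},
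 & U\sim\cN\big(0,\frac9{32}{\rm Cov}\,\Psi_2(B_1)\big);\\[3pt]
{\rm(d)}& H>\frac34,\ \Psi_1=0: & r_T=T^{2-2H}, & U=\cZ(\Psi_2),
\end{array}
\]
where the limit $\Sigma=\lim_{T\to\infty}T^{-1}\E[Z_TZ_T^{tr}]$ exists in case
{\rm(b)}. Then:
\begin{enumerate}
\item $r_T(\hat\theta_T-\theta)\to-\Gamma^{-1}U$ in law, and
$|\hat\theta_T-\theta|=O(T^\eps/r_T)$ a.s.\ for every $\eps>0$.
\item The rate is exact: $U$ is not identically zero. In case {\rm(b)},
$v^{tr}\Sigma v>0$ for every $v\in\R^l$ such that $\sigma^{tr}f(\oX_0)v$ is not
a.s.\ constant.
\item In cases {\rm(a)} and {\rm(b)}, for every $z\in\R^l$,
\[
\limsup_{T\to\infty}\frac{r_T\;z\cdot(\hat\theta_T-\theta)}{\sqrt{2\log\log T}}
=\big(\E|z\cdot\Gamma^{-1}U|^2\big)^{1/2}\quad\text{a.s.}
\]
For this last statement we assume $f\in\cC^2_p$ in case {\rm(b)} with $H>\frac12$.
\end{enumerate}
\end{theorem}

When $H>\frac12$ and $l\ge2$, some linear combinations of the errors may converge
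faster than $r_T$. The next result covers all of them. Let $\alpha_H=H(2H-1)$.

\begin{theorem}\label{t.dir}
Let $H>\frac12$, $f\in\cC^2_p$, and let $\Gamma$ be invertible. Then $\Psi$ is
entire. Fix $v\in\R^l$, let $q\in\{1,2,\dots,\infty\}$ be the order of vanishing
of $v\cdot\Psi$ at $0$, and, if $q<\infty$, let $P$ be its Taylor term of degree
$q$. Put $e_T=v\cdot\Gamma_T(\theta-\hat\theta_T)$. Then, in law,
\[
\begin{array}{ll}
T^{q(1-H)}e_T\to\cZ(P)&\text{if }q(1-H)<\frac12,\\[3pt]
\sqrt{T/\log T}\;e_T\to\cN\big(0,2\alpha_H^q\,\E[P^\diamond(B_1)^2]\big)
 &\text{if }q(1-H)=\frac12,\\[3pt]
\sqrt T\,e_T\to\cN(0,s_v^2)\ \text{ for some }s_v\ge0&\text{if }q(1-H)>\frac12 .
\end{array}
\]
The limit is nonzero unless $\sigma^{tr}f(\oX_0)v=0$ a.s.
\end{theorem}

\begin{remark}\rm
Taking expectations in the equation for $\oX^{(y)}$ gives
$\E\,b(\oX^{(y)}_0)=\sigma y$. Hence
\begin{equation}\label{ward}
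\theta\cdot\Psi(y)=|\sigma y|^2 .
\end{equation}
Thus $\Psi_2$ never vanishes, which is why four cases suffice in Theorem
\ref{t.main}. If $l=1$, then $\Psi(y)=|\sigma y|^2/\theta$. In this situation case
(a) cannot occur, and for $H\ge\frac34$ the limit depends on $f$ only through
$\Gamma$. In Theorem \ref{t.dir}, on the other hand, arbitrarily large $q$ occur.
Take $m=d=\sigma=1$, $\theta=(1,0,\dots,0)$, and let $f_j$ be the monic Hermite
polynomial of degree $j$ for the stationary Ornstein--Uhlenbeck law. Then the
$j$th component of $\Psi(y)$ is $y^{j+1}$.
\end{remark}

\begin{remark}\rm
In \cite{hnz} it is assumed that $\det(f^{tr}f)(\oX_0)>0$ with positive
probability, which forces $l\le m$. Their proof uses this only to make $\Gamma$
invertible, and we assume that directly. Their moment bound for $Z_T$ is of order
$T^H$ for $H>\frac12$ and $T^{2H+\eps}$ for $\frac14<H<\frac12$, and they give no
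limit law.

Limit laws for \eqref{lse} are known for linear drifts. Hu and Nualart \cite{hn}
and Hu, Nualart and Zhou \cite{hnz2} treat $f(x)=x$ in dimension one, where the
transition at $H=\frac34$ already appears. The complex Ornstein--Uhlenbeck process
($\sigma={\rm Id}$, $f_1(x)=x$, $f_2(x)=(-x_2,x_1)$) is studied in \cite{chw} for
$\frac12\le H<\frac34$ and in \cite{aacz} for $H<\frac12$, where the obstruction at
$H=\frac14$ is observed for that model. It is the same threshold as for the L\'evy
area of fBm \cite{cq}. Theorem \ref{t.exist} identifies all the drifts to which
this obstruction applies.

For nonlinear drifts, other estimators, based on discrete observations, are
studied in \cite{nt,ptv,sn}. Local asymptotic normality at rate $\sqrt T$ is proved
in \cite{lnt} for $H>\frac12$. We do not know of an earlier limit law for
\eqref{lse} with a general nonlinear drift and $H\ne\frac12$.
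\end{remark}

Section \ref{s.prel} collects the background. Section \ref{s.tools} contains
moment estimates and a martingale approximation that do not involve the SDE. The
three theorems are proved in Section \ref{s.proof}.

\section{Preliminaries}\label{s.prel}

We realize $B$ as a two-sided fBm on its canonical space. The shifts
$\tau_t\omega=\omega(t+\cdot)-\omega(t)$ preserve the probability and are ergodic
for $t\neq0$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm of a variable with
values in any Hilbert space, and $C,c$ for positive constants.

We refer to \cite{nu} for Malliavin calculus. The Hilbert space $\HH$ of $B$ is the
completion of the $\R^d$-valued step functions for the norm
$\|\phi\|_\HH^2=\E B(\phi)^2=c_H\int|\hat\phi(\xi)|^2|\xi|^{1-2H}d\xi$. One has
\begin{equation}\label{norm}
\|\phi\|^2_\HH=\begin{cases}
\alpha_H\iint\phi(s)\cdot\phi(t)\,|t-s|^{2H-2}\,ds\,dt,&H>\frac12,\\[2pt]
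\frac12|\alpha_H|\iint|\phi(t)-\phi(s)|^2|t-s|^{2H-2}\,ds\,dt,&H<\frac12 .
\end{cases}
\end{equation}
For an interval $I$, let $\HH_I$ be the closed span of the step functions supported
in $I$, let $\cF_I$ be generated by the increments of $B$ in $I$, and put
$\cF_t=\cF_{(-\infty,t]}$. We denote by $D$, $\delta$, $I_n$ and
$\|\cdot\|_{1,p}$ the derivative, the divergence, the multiple integrals and the
norm of $\mathbb D^{1,p}$. Meyer's inequality \cite[Proposition 1.5.8]{nu} reads
\begin{equation}\label{meyer}
\|\delta(u)\|_p\le C\big(\|\E u\|_\HH+\|Du\|_p\big),\qquad
u\in\mathbb D^{1,p}(\HH),\ p\ge2 .
\end{equation}
If $u$ is $\HH_I$-valued and $\cF_I$-measurable, then $\delta(u)$ is
$\cF_I$-measurable.

Let $\cD=\cC_c^\infty(\R;\R^d)$. For $h\in\cD$, define $h^\sharp\in\HH$ by
$\langle\phi,h^\sharp\rangle_\HH=\int\phi\cdot h\,dt$. These elements are dense in
$\HH$, and
\begin{equation}\label{sharp}
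\|h^\sharp\|_\HH^2=c_H'\int|\hat h(\xi)|^2|\xi|^{2H-1}d\xi .
\end{equation}
By scaling, if $h$ is supported in $[-2,2]$, then
\begin{equation}\label{scale}
\|h(\cdot/R)^\sharp\|_\HH\le CR^{1-H}\|h\|_{\cC^1}.
\end{equation}
Put $\cE(h)=\exp(B(h^\sharp)-\frac12\|h^\sharp\|_\HH^2)$. For
$F=\sum_nI_n(z_n)\in L^2$, the Cameron--Martin theorem gives
\begin{equation}\label{S}
\cS F(h):=\E[F\cE(h)]=\E\Big[F\Big(B+\int_0^\cdot h\Big)\Big]
=\sum_n\langle z_n,(h^\sharp)^{\otimes n}\rangle .
\end{equation}
The function $\cS F$ on $\cD$ determines $F$. The following definition follows
Bender \cite{be}; see also Cheridito and Nualart \cite{cn}.

\begin{de}\label{def}
Let $u$ be an $\R^d$-valued process with $\int_s^t\|u_r\|_2\,dr<\infty$. We say
that $\int_s^tu_r\,dB_r$ exists and equals $Z$ if $Z\in L^2$ and
$\cS Z(h)=\int_s^t\cS u_r(h)\cdot h(r)\,dr$ for all $h\in\cD$.
\end{de}

If $u\one_{[s,t]}\in{\rm Dom}\,\delta$, then duality gives
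$Z=\delta(u\one_{[s,t]})$. The integral is centered, linear in $u$, and additive in
the interval.

We will use two classical facts. The first is Kolmogorov's chaining bound. If
$\gamma>1/p$ and $\|Q_t-Q_s\|_p\le K|t-s|^\gamma$ for all real (or all integer)
$s,t\in[0,T]$, then, for a continuous version,
\begin{equation}\label{chain}
\Big\|\sup_{t\le T}|Q_t-Q_0|\Big\|_p\le CKT^\gamma .
\end{equation}
If this holds for every $T$, the Borel--Cantelli lemma along $T=2^j$ gives
$Q_T=O(T^{\gamma+\eps})$ a.s. We always take continuous versions. The second fact
is that the partial sums $M_n$ of stationary ergodic martingale differences of
variance $s^2$ satisfy \cite{bi,st}
\begin{equation}\label{mart}
n^{-1/2}M_n\to\cN(0,s^2)\ \text{in law},\qquad
\limsup_{n\to\infty}\frac{M_n}{\sqrt{2n\log\log n}}=s\ \text{ a.s.}
\end{equation}

Finally, we need the limit theorems of \cite{dm,ta,bm} in the following form.

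\begin{lemma}\label{l.herm}
Let $H>\frac12$, let $P\neq0$ be a real homogeneous polynomial of degree $n\ge1$,
and put $V_k(P)=\sum_{i=0}^{k-1}P^\diamond(B_{i+1}-B_i)$. If $n(1-H)<\frac12$, then
$k^{n(1-H)-1}V_k(P)\to\cZ(P)\ne0$. If $n(1-H)=\frac12$, then
$(k\log k)^{-1/2}V_k(P)\to\cN(0,2\alpha_H^n\E[P^\diamond(B_1)^2])$. Both limits
hold in law, with convergence of second moments.
\end{lemma}

\begin{proof}
If $\E[Y(Y')^{tr}]=\rho\,{\rm Id}$, then
$\E[P^\diamond(Y)P^\diamond(Y')]=\rho^n\E[P^\diamond(B_1)^2]$. So the covariance of
the $k$th and $k'$th terms of \eqref{herm} is
$\E[P^\diamond(B_1)^2]\iint_{[0,1]^2}\rho_{k,k'}^n$, where $\rho_{k,k'}$ is obtained
by averaging $\alpha_H|t-s|^{2H-2}$ over the cells of the $k\times k'$ grid. If
$n(1-H)<\frac12$, these averages converge in $L^n([0,1]^2)$. Hence \eqref{herm}
converges to a nonzero limit, and self-similarity gives the first claim.

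In the critical case the variance is computed from
$\E[B^1_1(B^1_{i+1}-B^1_i)]\sim\alpha_Hi^{2H-2}$. For $P(y)=(a\cdot y)^n$, asymptotic
normality is \cite[Theorem $1'$]{bm}. Every $P$ is a linear combination of such
powers. In a fixed chaos, componentwise asymptotic normality and convergence of
the covariances imply joint asymptotic normality \cite{pt}.
\end{proof}

\section{Moment estimates and martingale approximation for functionals of fBm}
\label{s.tools}

We start with two consequences of \eqref{meyer}. In both, $p\ge2$.

\begin{lemma}\label{l.loc}
Let $0<t-s\le1$ and $\beta>(\frac12-H)_+$. If $\|u_r\|_{1,p}\le K$ and
$\|u_r-u_{r'}\|_{1,p}\le K|r-r'|^\beta$ on $[s,t]$, then
$\|\int_s^tu_r\,dB_r\|_p\le CK(t-s)^H$.
\end{lemma}

\begin{proof}
Let $\phi$ be $u$ or $Du$. For $H<\frac12$, \eqref{norm} and Minkowski's inequality
bound $\|\phi\one_{[s,t]}\|_p^2$ by
\[
CK^2\Big(\iint_{[s,t]^2}|r-r'|^{2\beta+2H-2}dr\,dr'
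+\int_s^t\!\int_{[s,t]^c}|r-r'|^{2H-2}dr'dr\Big)\le CK^2(t-s)^{2H}.
\]
For $H\ge\frac12$ the same bound follows from $\|\phi_r\|_p\le K$ alone. Now apply
\eqref{meyer}.
\end{proof}

For $H>\frac12$, let $w(T)$ be $\sqrt T$, $\sqrt{T\log T}$ or $T^{2H-1}$ according as
$H<\frac34$, $H=\frac34$ or $H>\frac34$.

\begin{lemma}\label{l.glob}
Let $H>\frac12$, $\E u_t=0$ and $\|D_su_t\|_p\le Ke^{-c(t-s)}\one_{\{s\le t\}}$. Then
$\|\int_S^Tu_t\,dB_t\|_p$ is at most $CK(T-S)^H$ if $T-S\le2$, and at most
$CKw(T-S)$ if $T-S\ge2$.
\end{lemma}

\begin{proof}
By \eqref{meyer}, \eqref{norm} and Minkowski's inequality, the squared norm is at
most
\begin{multline*}
C\iint_{[S,T]^2}|t-t'|^{2H-2}\iint\|D_su_t\|_p\|D_{s'}u_{t'}\|_p\,
|s-s'|^{2H-2}\,ds\,ds'\,dt\,dt'\\
\le CK^2\iint_{[S,T]^2}|t-t'|^{2H-2}(1+|t-t'|)^{2H-2}\,dt\,dt'.
\end{multline*}
The last integral has the stated order.
\end{proof}

The next proposition is our main tool. It is a reduction principle in the spirit of
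Ho and Hsing \cite{hh}, and its last step is the martingale approximation of Hannan
\cite{ha} and Wu \cite{wu}. Let $N=0$ if $H<\frac12$. If $H>\frac12$, let $N$ be the
largest integer with $N(1-H)\le\frac12$. Fix $\chi\in\cC_c^\infty(-2,2)$ equal to
$1$ on $[-1,1]$, and put $h_{R,y}=\chi(\cdot/R)\,y$.

\begin{prop}\label{p.red}
Let $H\ne\frac12$. Let $F\in L^4$ be centered, and suppose that there are
$\cF_{[-R,1]}$-measurable variables $F^R$, $R=1,2,\dots$, with
$\|F-F^R\|_2\le Ce^{-cR}$. If $H>\frac12$, then $\lim_R\cS F^R(h_{R,y})$ is an entire
function of $y$; denote its Taylor terms by $P_n$. In both cases there are
$\eta>0$ and a martingale $M$ with stationary ergodic increments in $L^2$ such that
\[
\sum_{k=0}^{n-1}F\circ\tau_k=\sum_{j=1}^NV_n(P_j)+M_n+Q_n,\qquad
Q_n=O(n^{1/2-\eta})\ \text{ in $L^2$ and a.s.}
\]
\end{prop}

\begin{proof}
\emph{Step 1: projections on the past.} Let $\pi_k$ be the orthogonal projection on
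$\HH_{(-\infty,-k]}$. On $\HH_{[-R,1]}$ define $\iota\phi=\int\phi\,dt\in\R^d$ and
$\lambda\phi=(\iota\phi)\one_{[0,1]}$. By \eqref{scale}, $\|\lambda\|\le CR^{1-H}$.
We claim that, as operators on $\HH_{[-R,1]}$ and for $k\ge1$,
\begin{equation}\label{proj}
\|\pi_k\|+\|\pi_k\lambda\|\le CR\,k^{H-1},\qquad
\|\pi_k-\pi_k\lambda\|\le CR^3k^{H-2}.
\end{equation}
Use the Mandelbrot--Van Ness representation $B(\phi)=\int K\phi\cdot dW$, where $W$
is a Brownian motion. The increments of $B$ before time $-k$ are linear functionals
of those of $W$, so $\|\pi_k\phi\|_\HH^2\le\int_{-\infty}^{-k}|K\phi(r)|^2dr$. For
$\phi\in\HH_{[-R,1]}$ and $r\le-4R$,
\[
K\phi(r)=C_H\int\phi(t)\,\chi(t/R)\,(t-r)^{H-3/2}\,dt .
\]
By \eqref{scale}, $|K\phi(r)|\le CR^{1-H}|r|^{H-3/2}\|\phi\|_\HH$. If $\iota\phi=0$,
we may subtract $|r|^{H-3/2}$ from $(t-r)^{H-3/2}$, which gains a factor $R/|r|$.
Therefore $\|\pi_k\phi\|_\HH\le C(R/k)^{1-H}\|\phi\|_\HH$ in general, and
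$\|\pi_k\phi\|_\HH\le C(R/k)^{2-H}\|\phi\|_\HH$ if $\iota\phi=0$. (For $k<4R$ both
bounds are trivial.) The first bound, applied to $\phi$ and, with $R=1$, to
$\lambda\phi$, gives the first part of \eqref{proj}. The second bound, applied to
$\phi-\lambda\phi$, gives the second part.

\emph{Step 2: removing the long memory.} Write $F=\sum_{R\ge1}G_R$ with $G_1=F^1$
and $G_R=F^R-F^{R-1}$. Then $\|G_R\|_2\le Ce^{-cR}$, and $G_R=\sum_nI_n(z_n^R)$ with
$z_n^R\in\HH_{[-R,1]}^{\otimes n}$. For $R'\ge R$,
\[
\cS G_R(h_{R',y})=\sum_n\langle\iota^{\otimes n}z_n^R,y^{\otimes n}\rangle .
\]
This does not depend on $R'$. By \eqref{scale} and the Cauchy--Schwarz inequality,
it is bounded by $C\exp(-cR+C|y|^2R^{2-2H})$, also for complex $y$. If $H>\frac12$,
the sum over $R$ therefore converges locally uniformly to an entire function, and
\[
P_n(y)=\sum_R\langle\iota^{\otimes n}z_n^R,y^{\otimes n}\rangle,\qquad
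P_n^\diamond(B_1)=\sum_RI_n(\lambda^{\otimes n}z_n^R).
\]
Put $\zeta=F-\sum_{n=1}^NP_n^\diamond(B_1)$. Since $F$ is centered,
\[
\E[\zeta\mid\cF_{-k}]=\sum_R\Big(\sum_{n=1}^N
I_n\big((\pi_k^{\otimes n}-(\pi_k\lambda)^{\otimes n})z_n^R\big)
+\sum_{n>N}I_n(\pi_k^{\otimes n}z_n^R)\Big).
\]
By \eqref{proj} and $\|\pi_k\|\le1$, the $R$th term has $L^2$ norm at most
\[
C\big(R^{N+2}k^{H-2}+R^{N+1}k^{-(N+1)(1-H)}\big)\|G_R\|_2 .
\]
As $(N+1)(1-H)>\frac12$, there is $\eta\in(0,\frac12)$ such that
\begin{equation}\label{mix}
\|\E[\zeta\mid\cF_{-k}]\|_2\le C(1+k)^{-1/2-\eta},\qquad k\ge0 .
\end{equation}

\emph{Step 3: the martingale.} The variable $\zeta_k=\zeta\circ\tau_k$ is
$\cF_{k+1}$-measurable. Let
$\cP_j=\E[\,\cdot\mid\cF_{j+1}]-\E[\,\cdot\mid\cF_j]$ and $a_k=\|\cP_0\zeta_k\|_2$.
By stationarity, orthogonality and \eqref{mix},
$\sum_{i\ge k}a_i^2\le Ck^{-1-2\eta}$. H\"older's inequality then gives
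$\sum_{k\le i<2k}a_i^\vartheta\le Ck^{1-\vartheta(1+\eta)}$ for $0<\vartheta\le1$.
Hence $\sum_{i\ge k}a_i\le Ck^{-\eta}$, and $\sum_ia_i^\vartheta<\infty$ for
$\vartheta$ close to $1$. By interpolation between $L^2$ and $L^4$, the series
$\Delta_j=\sum_{k\ge j}\cP_j\zeta_k$ converges in $L^p$ for some $p\in(2,4)$. The
variables $\Delta_j=\Delta_0\circ\tau_j$ are stationary ergodic martingale
differences.

Set $M_n=\sum_{j=0}^{n-1}\Delta_j$ and $Q_n=\sum_{k=0}^{n-1}(\zeta_k-\Delta_k)$. By
\eqref{mix}, $\|\E[Q_n\mid\cF_0]\|_2\le Cn^{1/2-\eta}$. For $0\le j<n$, the variable
$\cP_jQ_n=-\sum_{k\ge n}\cP_j\zeta_k$ has norm at most $C(n-j)^{-\eta}$. By
orthogonality, $\|Q_n\|_2\le Cn^{1/2-\eta}$. Interpolating with $\|Q_n\|_p\le Cn$, we
find $p'>2$ and $\gamma<\frac12$ with $\|Q_n\|_{p'}\le Cn^\gamma$, and we may enlarge
$\gamma$ so that $\frac1{p'}<\gamma<\frac12$. Since $Q$ has stationary increments,
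\eqref{chain} gives the almost sure bound, with a smaller $\eta$.
\end{proof}

\section{Proof of the main theorems}\label{s.proof}

We study the scalar integrals
\[
Z^g_T=\int_0^Tg(X_t)\,dB_t,\qquad g=\sigma^{tr}\varphi,\qquad
\varphi:\R^m\to\R^m,
\]
where $\varphi$ has the regularity required of $f$. For $\varphi=fv$ we have
$Z_T^g=v\cdot Z_T$. The estimates for $Z^g_T$ use only \eqref{diss} and the
regularity of $b$ and $\varphi$, not the relation $b=f\theta$.

\subsection{Estimates of the solution of the SDE}

Let $X^a$ be the solution started from $x_0$ at time $a$, so that $X=X^0$. Along a
solution, let $J_{s,t}$ solve $\partial_tJ_{s,t}=-\nabla b(X_t)J_{s,t}$ with
$J_{s,s}={\rm Id}$. Then $\partial_sJ_{s,t}=J_{s,t}\nabla b(X_s)$, and by
\eqref{diss} the operator norm of $J_{s,t}$ is at most $e^{-L(t-s)}$. We recall from
\cite[Proposition 4.1 and its proof]{hnz} that, for all $H$ and $p$,
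\begin{equation}\label{basic}
\|X^a_t\|_p\le C,\qquad\|X^a_t-X^a_s\|_p\le C|t-s|^H,\qquad
D_sX_t^a=J_{s,t}\sigma\one_{[a,t]}(s).
\end{equation}
A superscript $(h)$ means that $B$ is replaced by $B+\int_0^\cdot h$. By
\eqref{diss}, any two solutions with forcings $h$ and $h'$ satisfy
\begin{equation}\label{contr}
|X^{(h)}_t-X^{(h')}_t|\le e^{-L(t-s)}|X^{(h)}_s-X^{(h')}_s|
+|\sigma|\int_s^te^{-L(t-r)}|h(r)-h'(r)|\,dr .
\end{equation}
In particular $\|X_t^a-X_t^{a'}\|_p\le Ce^{-L(t-a)}$ for $a'<a$, and
$\oX_t=\lim_{a\to-\infty}X^a_t$ is the stationary solution. The same construction
gives $\oX^{(h)}$ for bounded $h$. Birkhoff's theorem and this exponential bound
show that
\begin{equation}\label{erg}
\Gamma_T\to\Gamma\quad\text{a.s.}
\end{equation}

Variation of constants gives
$\oX^{(y)}_0-\oX_0=\int_{-\infty}^0\tilde J_{s,0}\sigma y\,ds$, where $\tilde J$ is
defined like $J$, with $\nabla b$ averaged over the segment from $\oX_t$ to
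$\oX^{(y)}_t$. By dominated convergence,
\begin{equation}\label{A}
\E g(\oX_0^{(y)})=\bar g+Ay+o(|y|),\qquad\bar g=\E g(\oX_0),\qquad
A=\E\Big[\nabla g(\oX_0)\int_{-\infty}^0J_{s,0}\,ds\Big]\sigma,
\end{equation}
where $J$ is taken along $\oX$. This identifies $\Psi_1$ and $\Psi_2$. Similarly, for
solutions $X,X'$ with drifts $b,b'$,
\begin{equation}\label{JJ}
J_{s,t}-J'_{s,t}=-\int_s^tJ_{r,t}\big(\nabla b(X_r)-\nabla b'(X'_r)\big)J'_{s,r}\,dr .
\end{equation}

It is convenient to introduce, along $X^a$, the matrix-valued measure on $[a,t]$
\[
\mu^a_t(ds)=J_{a,t}\,\delta_a(ds)+J_{s,t}\nabla b(X^a_s)\,ds .
\]
Then $J_{s,t}=\mu_t^a([a,s])$, so that $DX^a_t=\int\mu_t^a(ds)\,\sigma\one_{[s,t]}$.

\begin{lemma}\label{l.mu}
Let $b,g\in\cC^2_p$, $\nu>-1$, $p\ge2$ and $a'<a<t$. Then
\begin{align}
\Big\|\int(t-s)^\nu|\mu^a_t|(ds)\Big\|_p&\le C\big(1+(t-a)^\nu e^{-L(t-a)}\big),
\label{mu1}\\
\Big\|\int(t-s)^\nu|\mu^a_t-\mu^{a'}_t|(ds)\Big\|_p&\le Ce^{-c(t-a)}
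\qquad(t-a\ge1).\label{mu2}
\end{align}
Moreover, $u^a_t=g(X^a_t)$ satisfies, for $t-a\ge1$ in the last bound,
\begin{equation}\label{u}
\|u^a_t\|_{1,p}\le C,\qquad\|u^a_t-u^a_s\|_{1,p}\le C|t-s|^H,\qquad
\|u^a_t-u^{a'}_t\|_{1,p}\le Ce^{-c(t-a)}.
\end{equation}
\end{lemma}

\begin{proof}
The density of $\mu_t^a$ has $L^p$ norm at most $Ce^{-L(t-s)}$. This gives
\eqref{mu1}, and also bounds the contribution of $[a',a]$ to \eqref{mu2}. For $s>a$
we have $\|\nabla b(X^a_s)-\nabla b(X^{a'}_s)\|_p\le Ce^{-L(s-a)}$. By \eqref{JJ},
the two densities then differ by at most $Ce^{-L(t-a)}$ in $L^p$ on $(a,t]$. This
proves \eqref{mu2}.

Since $\|\one_{[s,t]}\|_\HH=(t-s)^H$, the choice $\nu=H$ gives $\|DX^a_t\|_p\le C$ and
$\|DX_t^a-DX_t^{a'}\|_p\le Ce^{-c(t-a)}$. The identity
$DX^a_t-DX^a_s=\sigma\one_{[s,t]}-\int_s^t\nabla b(X^a_r)DX^a_r\,dr$ gives
$\|DX^a_t-DX^a_s\|_p\le C|t-s|^H$. The chain rule and H\"older's inequality yield
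\eqref{u}.
\end{proof}

\begin{prop}\label{p.loc}
Let $b,\varphi\in\cC^2_p$. If $H\le\frac14$, assume that
$\sigma^{tr}\nabla\varphi\,\sigma$ is symmetric on $\cA$. For $a\le t_1<t_2\le t_1+1$,
the integral $\int_{t_1}^{t_2}g(X^a_r)\,dB_r$ exists, is $\cF_{[a,t_2]}$-measurable,
and has $L^p$ norm at most $C(t_2-t_1)^H$ for every $p\ge2$. Moreover,
\begin{equation}\label{FR}
F^R:=\int_0^1g(X^{-R}_r)\,dB_r\quad\text{satisfies}\quad
\|F^{R+1}-F^R\|_p\le Ce^{-cR}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Case $H>\frac14$.} Choose $\beta\in((\frac12-H)_+,H)$. Apply Lemma \ref{l.loc}
and \eqref{u}, first to $u^a$ and then to $u^{-R-1}-u^{-R}$. For the difference, use
$\min(e^{-cR},|t-s|^H)\le e^{-c(1-\beta/H)R}|t-s|^\beta$.

\emph{Case $H\le\frac14$.} The solution depends continuously on the driving path, and
fBm has full support. So the support of the law of $X_t$ is the closure of the set of
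points reached at time $t$ by continuous driving paths. Adding to such a path a linear
ramp from $0$ to $y$ on $[t-\eps,t]$ moves the endpoint by $\sigma y+O(\eps)$. Hence
this support, and therefore $\cA$, is invariant under translation by the range of
$\sigma$. Let $\Pi$ be the orthogonal projection on that range, and put
\[
G(x)=\int_0^1\varphi\big(x-(1-r)\Pi x\big)\cdot\Pi x\,dr .
\]
Then $G\in\cC^2_p$. The Poincar\'e lemma on each affine space $x+{\rm Ran}\,\sigma$,
$x\in\cA$, gives $\sigma^{tr}\nabla G=g$ on $\cA$. We claim that
\begin{equation}\label{ito}
\int_{t_1}^{t_2}g(X^a_r)\,dB_r=G(X^a_{t_2})-G(X^a_{t_1})
+\int_{t_1}^{t_2}\big((\nabla G\cdot b)(X^a_r)-\mathcal T^a_r\big)\,dr,
\end{equation}
where, with $k(t)=H\,{\rm sgn}(t)|t|^{2H-1}$,
\[
\mathcal T_r^a={\rm Tr}\Big(\nabla g(X^a_r)\int k(r-s)\,\mu_r^a(ds)\,\sigma\Big).
\]

Let $\rho_\eps$ be a smooth, even, compactly supported approximate identity. Let
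$X^\eps$ be the solution started from $x_0$ at time $a$ and driven by
$B^\eps=B*\rho_\eps$. It stays in $\cA$, so
\[
G(X^\eps_{t_2})-G(X^\eps_{t_1})+\int_{t_1}^{t_2}(\nabla G\cdot b)(X_r^\eps)\,dr
=\int_{t_1}^{t_2}g(X_r^\eps)\cdot\dot B^\eps_r\,dr .
\]
With the obvious notation, $DX_r^\eps=\int\mu^\eps_r(ds)\,\sigma D(B_r^\eps-B_s^\eps)$.
For each component of $B^\eps$,
\[
\E[(B^\eps_r-B^\eps_s)\dot B^\eps_r]=\tfrac12\partial_r\E(B^\eps_r-B^\eps_s)^2
=k_\eps(r-s),\qquad k_\eps=k*\rho_\eps*\rho_\eps .
\]
Gaussian integration by parts therefore gives, for $h\in\cD$,
\[
\E\big[\cE(h)\,g(X_r^\eps)\cdot\dot B^\eps_r\big]
=\E[\cE(h)g(X_r^\eps)]\cdot(h*\rho_\eps)(r)+\E[\cE(h)\mathcal T_r^\eps],
\]
where $\mathcal T^\eps$ is defined like $\mathcal T^a$, with $X^\eps$, $\mu^\eps$ and
$k_\eps$. As $\eps\to0$, $k_\eps\to k$ in $L^1_{\rm loc}$ and $X^\eps\to X^a$
uniformly on $[a,t_2]$. Also $\sup|X^\eps|$ is bounded by a fixed polynomial in
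$\sup_{[a-1,t_2+1]}|B|$, because $Y=X^\eps-\sigma(B^\eps-B_a^\eps)$ satisfies
$\frac d{dr}|Y_r|\le|b(\sigma(B^\eps_r-B^\eps_a))|$. We may thus integrate in $r$ and
pass to the limit. This shows that the right-hand side of \eqref{ito} satisfies
Definition \ref{def}.

Measurability is clear from \eqref{ito}. Taking $\nu=2H-1$ in Lemma \ref{l.mu}, we get
$\|\mathcal T^a_r\|_p\le C(1+(r-a)^{2H-1})$, and
$\|\mathcal T^a_r-\mathcal T^{a'}_r\|_p\le Ce^{-c(r-a)}$ for $r-a\ge1$. Together with
\eqref{basic} and \eqref{contr}, these give the two estimates.
\end{proof}

\subsection{Proof of Theorem \ref{t.exist}}

Existence follows from Proposition \ref{p.loc} if $H<\frac12$, from It\^o's theory if
$H=\frac12$, and from \eqref{basic} and Lemma \ref{l.glob} if $H>\frac12$.

Now let $H\le\frac14$, and suppose that $Z=Z^g_T$ exists. Fix $t_0\in(0,T)$. We will
show that $\nabla g(X_{t_0})\sigma$ is a.s.\ symmetric.

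\emph{Step 1: a Hilbert--Schmidt form.} Take $h_0\in\cD$ supported in $(-\infty,t_0)$
and $h\in\cD$ supported in $(t_0,T)$. The solution up to time $t$ depends only on the
forcing up to time $t$. So Definition \ref{def} gives
\[
\cS Z(h_0+\eps h)-\cS Z(h_0)=\eps\int\E g(X_t^{(h_0+\eps h)})\cdot h(t)\,dt .
\]
The coefficient of $\eps^2$ on the right is
\[
\beta(h)=\iint_{s<t}\kappa(s,t)h(s)\cdot h(t)\,ds\,dt,\qquad
\kappa(s,t)=\E\big[\nabla g(X^{(h_0)}_t)J^{(h_0)}_{s,t}\big]\sigma .
\]
Both $\kappa$ and $\partial_s\kappa$ are continuous on $\{t_0\le s\le t\le T\}$. On
the other hand, write $Z=\sum I_n(z_n)$. By \eqref{S},
\[
\beta(h)=\langle z,h^\sharp\otimes h^\sharp\rangle,\qquad
z=\sum_{n\ge2}\binom n2z_n\otimes_{n-2}(h_0^\sharp)^{\otimes(n-2)},
\]
where $\otimes_{n-2}$ denotes contraction. The series converges in $\HH^{\otimes2}$
because $\|z_n\|\le\|Z\|_2/\sqrt{n!}$.

\emph{Step 2: oscillating test functions.} Fix $i\ne j$ and
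$\psi\in\cC_c^\infty(t_0,T)$, and let $h_n(t)=\psi(t)(\cos(nt)e_i+\sin(nt)e_j)$,
where $(e_i)$ is the standard basis of $\R^d$. Then
$|\hat h_n(\xi)|\le\omega_n(\xi):=|\hat\psi(\xi-n)|+|\hat\psi(\xi+n)|$. The sum
$\sum_n\omega_n$ is bounded, and
$\int\omega_n(\xi)|\xi|^{2H-1}d\xi\le Cn^{2H-1}$. By \eqref{sharp} and the
Cauchy--Schwarz inequality, the vectors $\phi_n=n^{1/2-H}h_n^\sharp$ satisfy
$\|\sum c_n\phi_n\|_\HH^2\le C\sum c_n^2$. They are thus the image of an orthonormal
sequence under a bounded operator, and consequently
\begin{equation}\label{HS}
\sum_nn^{2-4H}\beta(h_n)^2=\sum_n\langle z,\phi_n\otimes\phi_n\rangle^2<\infty .
\end{equation}
Integrating by parts in $s$ and using the Riemann--Lebesgue lemma, we obtain
\begin{align*}
n\beta(h_n)&=\int\psi(t)^2\,\kappa(t,t)\big(\sin(nt)e_i-\cos(nt)e_j\big)
\cdot\big(\cos(nt)e_i+\sin(nt)e_j\big)\,dt+o(1)\\
&\longrightarrow\frac12\int\psi(t)^2(\kappa_{ji}-\kappa_{ij})(t,t)\,dt .
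\end{align*}
Since $\sum n^{-4H}=\infty$, \eqref{HS} forces this limit to be zero. As $\psi$ is
arbitrary, $\kappa(t,t)$ is symmetric for $t\in(t_0,T)$, and by continuity also for
$t=t_0$.

\emph{Step 3: conclusion.} We have shown that $\E\nabla g(X^{(h_0)}_{t_0})\sigma$ is
symmetric. By \eqref{contr}, this matrix depends only on the restriction of $h_0$ to
$[0,t_0]$, and it does so continuously in $L^1$. So it is symmetric for every
$h_0\in\cD$. Since $\cS$ is injective, $\nabla g(X_{t_0})\sigma$ is a.s.\ symmetric.
Hence $\sigma^{tr}\nabla\varphi\,\sigma$ is symmetric on the support of the law of
$X_{t_0}$.

If \eqref{sym} fails, then by continuity it fails for some $f_j$ on the support of the
law of some $X_{t_0}$. Thus $Z_T$ does not exist for $T>t_0$. If $\sigma$ has rank
$m$, this support is $\R^m$ for every $t_0>0$, by the ramp argument in the proof of
Proposition \ref{p.loc}. \qed

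\subsection{Proof of Theorem \ref{t.dir}}

We first show that $Z^g_T$ cannot be of smaller order than $\sqrt T$, except in a
trivial case. The argument is a variance bound of Chapman--Robbins type.

\begin{lemma}\label{l.pos}
Suppose that $Z^g_n$ exists for all $n$ and $\E(Z^g_n)^2=o(n)$. Then $g(\oX_0)$ is
a.s.\ constant.
\end{lemma}

\begin{proof}
Put $\Phi_t(h)=\E g(\oX_t^{(h)})$ and $\Theta(h)=\int\Phi_t(h)\cdot h(t)\,dt$. Let
$h\in\cD$ have zero integral, and set $h_k=h(\cdot-k)$. Since $\hat h(0)=0$, the
function $|\hat h(\xi)|^2|\xi|^{2H-1}$ has two integrable derivatives. So
$c_k=\langle h^\sharp,h_k^\sharp\rangle_\HH=O(k^{-2})$. Hence
$W_n=\sum_{k=0}^{n-1}(\cE(h_k)-1)$ satisfies
$\E W_n^2=\sum_{k,k'}(e^{c_{k-k'}}-1)\le Cn$. By Definition \ref{def} and
\eqref{contr},
\[
\E[Z_n^gW_n]=\sum_{k=0}^{n-1}\int_0^n\E g(X^{(h_k)}_t)\cdot h_k(t)\,dt
=n\Theta(h)+O(1).
\]
The Cauchy--Schwarz inequality now gives $\Theta(h)=0$.

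Next take $h,h'\in\cD$ with zero integrals, supported in $(-\infty,0)$ and
$(0,\infty)$ respectively. On the support of $h$ we have
$\Phi_t(h+\eps h')=\Phi_t(h)$, so
\[
0=\Theta(h+\eps h')-\Theta(h)=\eps\int\Phi_t(h+\eps h')\cdot h'(t)\,dt .
\]
Dividing by $\eps$ and letting $\eps\to0$, we get $\int\Phi_t(h)\cdot h'(t)\,dt=0$ for
all such $h'$. Thus the continuous function $t\mapsto\Phi_t(h)$ is constant on
$[0,\infty)$. By \eqref{contr} it tends to $\bar g$ at infinity, so
$\Phi_0(h)=\bar g$.

Again by \eqref{contr}, $\Phi_0$ is continuous for the seminorm
$\int_{-\infty}^0e^{Ls}|h(s)|\,ds$. For this seminorm the functions $h$ just considered
are dense in $\cD$: cut off near $0$, and put a compensating mass far in the past.
Hence $\cS[g(\oX_0)](h)=\bar g$ for all $h\in\cD$, that is, $g(\oX_0)=\bar g$ a.s.
\end{proof}

Now suppose that $H\ne\frac12$ and that the assumptions of Proposition \ref{p.loc}
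hold. By \eqref{FR}, the variable $F=\lim_RF^R$ satisfies the assumptions of
Proposition \ref{p.red}. By Definition \ref{def},
\[
\cS F^R(h_{R,y})=\int_0^1\E g\big(X_t^{-R,(y)}\big)\cdot y\,dt
\longrightarrow\E g(\oX^{(y)}_0)\cdot y .
\]
So for $H>\frac12$ the last function is entire, and its Taylor terms are the $P_j$.

We have $Z^g_n=\sum_{k=0}^{n-1}F^k\circ\tau_k$, and $\sum_k|F^k-F|\circ\tau_k$
converges in $L^2$ and a.s. By Proposition \ref{p.loc} and \eqref{chain}, the variables
$\sup_{k\le t\le k+1}|Z^g_t-Z^g_k|$ are bounded in every $L^p$, hence are $O(k^\eps)$
a.s. Proposition \ref{p.red} therefore gives the expansion
\begin{equation}\label{exp}
Z^g_T=\sum_{j=1}^NV_{\lfloor T\rfloor}(P_j)+M_{\lfloor T\rfloor}+O(T^{1/2-\eta})
\quad\text{in $L^2$ and a.s.}
\end{equation}

To prove Theorem \ref{t.dir}, take $\varphi=fv$. Then $Te_T=Z^g_T$, and the $P_j$ are
the Taylor terms of $v\cdot\Psi$. If $q\le N$, Lemma \ref{l.herm} shows that the term
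$j=q$ dominates all the others in $L^2$ and has the stated nonzero limit. If $q>N$,
the sum in \eqref{exp} vanishes, and \eqref{mart} applies with
$s_v^2=\lim T^{-1}\E(Z_T^g)^2$. In this case $q\ge2$, so $\bar g=0$. Lemma \ref{l.pos}
then shows that $s_v>0$ unless $g(\oX_0)=0$ a.s. \qed

\subsection{Proof of Theorem \ref{t.main}}

By \eqref{lse}, \eqref{erg} and the Cram\'er--Wold device, statements 1 and 3 reduce to
the corresponding statements for $Z^g_T=v\cdot Z_T$, where $\varphi=fv$ and
$v\in\R^l$. The existence of $\Sigma$ then follows by polarization, and strong
consistency follows from the almost sure bound in statement 1.

\emph{Step 1: $H\le\frac12$.} If $H<\frac12$, then $N=0$, and \eqref{exp} and
\eqref{mart} give the limit law, the limit of $T^{-1}\E(Z^g_T)^2$ and the law of the
iterated logarithm. If $H=\frac12$, then $Z^g$ is a continuous martingale with
$T^{-1}\langle Z^g\rangle_T\to\E|g(\oX_0)|^2$ a.s.\ and in $L^1$, and the same
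conclusions are classical.

\emph{Step 2: $H>\frac12$, bounds and case {\rm(a)}.} Put
\[
Y_T=Z_T^g-\bar g\cdot B_T=\int_0^T\big(g(X_t)-\E g(X_t)\big)\,dB_t
+\int_0^T\big(\E g(X_t)-\bar g\big)\,dB_t .
\]
The second integrand is $O(e^{-Lt})$, so the increments of the second integral over
$[S,T]$ have $L^p$ norm at most $C\min(1,(T-S)^H)$. By \eqref{basic}, Lemma
\ref{l.glob} applies to the first integral. Hence
$\|Y_T-Y_S\|_p\le C|T-S|^\gamma$ for all $p$ and all
$\gamma\in(\max(\frac12,2H-1),H)$. By \eqref{chain},
\[
Y_T=O\big(T^{\max(1/2,\,2H-1)+\eps}\big)\quad\text{a.s.}
\]
This is the almost sure bound of statement 1 when $\Psi_1=0$, because then $Y=Z^g$. It
also shows that $Y_T=o(T^H)$ a.s. Case (a) now follows from self-similarity and from
the law $\limsup B^1_T/(T^H\sqrt{2\log\log T})=1$ for fBm \cite{or}.

\emph{Step 3: $H>\frac12$, the limit of $Y_T/w(T)$.} Suppose first that
$b,\varphi\in\cC^2_p$. By \eqref{A}, $P_1(y)=\bar g\cdot y$ and $P_2(y)=Ay\cdot y$. Thus
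the term $j=1$ of \eqref{exp} is $\bar g\cdot B_{\lfloor T\rfloor}$. If $H<\frac34$,
then $N=1$, and \eqref{mart} shows that $Y_T/\sqrt T\to\cN(0,s^2)$ with
$s=\lim\|Y_T\|_2/\sqrt T$. It also gives the law of the iterated logarithm in case (b).
If $H\ge\frac34$, all terms of \eqref{exp} with $j\ge3$, as well as the martingale, are
$o(w(T))$ in $L^2$. By Lemma \ref{l.herm}, $Y_T/w(T)$ converges in law to
$\cN(0,\frac9{32}{\rm Var}\,P_2(B_1))$ if $H=\frac34$, and to $\cZ(P_2)$ if
$H>\frac34$.

Now suppose only that $b,\varphi\in\cC^1_p$. Let $b_\eps$ and $\varphi_\eps$ be their
convolutions with a smooth compactly supported approximate identity, and mark with
$\eps$ the objects built from them. These functions are in $\cC^2_p$, and $b_\eps$
satisfies \eqref{diss}. They and their gradients converge locally uniformly, with
uniform polynomial bounds. From
\[
\frac d{dt}|X_t-X^\eps_t|\le-L|X_t-X_t^\eps|+|(b-b_\eps)(X_t)|
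\]
we get $\sup_t\|X_t-X_t^\eps\|_p\to0$ for all $p$. By uniform continuity on compact sets
and the moment bounds, $\sup_t\|\nabla b(X_t)-\nabla b_\eps(X^\eps_t)\|_p\to0$, and
likewise for $g$. Then \eqref{JJ} yields
\[
\|D_sg(X_t)-D_sg_\eps(X^\eps_t)\|_2\le K_\eps e^{-L(t-s)/2},\qquad K_\eps\to0 .
\]
The same computation for the stationary solutions gives $A_\eps\to A$. By Lemma
\ref{l.glob} and the decomposition in Step 2,
\[
\limsup_{T\to\infty}\frac{\|Y_T-Y_T^\eps\|_2}{w(T)}\le CK_\eps .
\]
If $H<\frac34$, this shows that $s_\eps$ converges and that $\|Y_T\|_2/\sqrt T$ has the
same limit. If $H\ge\frac34$, the limit law of $Y^\eps_T/w(T)$ depends continuously on
$A_\eps$. In either case, letting $T\to\infty$ and then $\eps\to0$ extends the
convergence in law to $Y_T/w(T)$. When $\Psi_1=0$ we have $Y=Z^g$ and
$P_2=v\cdot\Psi_2$, so this proves the limit laws in cases (b), (c) and (d).

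\emph{Step 4: exactness.} In case (a), $U\ne0$ by assumption. In cases (c) and (d),
$\Psi_2\ne0$ by \eqref{ward}, so $U\ne0$ by Lemma \ref{l.herm}. In case (b), Lemma
\ref{l.pos} gives the stated criterion for $v^{tr}\Sigma v>0$, and we check that
$v=\theta$ satisfies it. If $\sigma^{tr}b(\oX_0)$ were constant, it would be zero,
because $\E\,b(\oX_0)=0$. Then $\sigma^{tr}(\oX_t-\oX_0)=\sigma^{tr}\sigma B_t$ for all
$t$. This is impossible, since the left-hand side is bounded in $L^2$ and $\sigma\ne0$.
\qed

\begin{remark}\rm
For $m=d=l=\sigma=1$ and $f(x)=x$, one has $\Psi(y)=y^2/\theta$. At $H=\frac34$,
$\Gamma=\frac38\sqrt\pi\,\theta^{-3/2}$, and case (c) gives the asymptotic variance
$4\theta/\pi$, in agreement with \cite{hnz2}.
\end{remark}

\begin{remark}\rm
Two features of \cite{hnz} remain. We keep the global dissipativity condition
\eqref{diss}. Also, for $H\ne\frac12$, the correction that relates the divergence
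integral to a pathwise integral involves $\theta$, as \eqref{ito} shows. So
$\hat\theta_T$ cannot in general be computed from the observed path alone, and we do not
address this point. See Marie \cite{ma} for a computable variant based on several copies
of the solution.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{aacz} F. Alazemi, A. Alsenafi, Y. Chen and H. Zhou. Parameter estimation for
the complex fractional Ornstein--Uhlenbeck processes with Hurst parameter
$H\in(0,1/2)$. arXiv:2406.18004.
\bibitem{be} C. Bender. An $S$-transform approach to integration with respect to a
fractional Brownian motion. \emph{Bernoulli} 9 (2003), 955--983.
\bibitem{bi} P. Billingsley. The Lindeberg--L\'evy theorem for martingales.
\emph{Proc. Amer. Math. Soc.} 12 (1961), 788--792.
\bibitem{bm} P. Breuer and P. Major. Central limit theorems for non-linear functionals
of Gaussian fields. \emph{J. Multivariate Anal.} 13 (1983), 425--441.
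\bibitem{chw} Y. Chen, Y. Hu and Z. Wang. Parameter estimation of complex fractional
Ornstein--Uhlenbeck processes with fractional noise. arXiv:1701.07568.
\bibitem{cn} P. Cheridito and D. Nualart. Stochastic integral of divergence type with
respect to fractional Brownian motion with Hurst parameter $H\in(0,\frac12)$.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 1049--1081.
\bibitem{cq} L. Coutin and Z. Qian. Stochastic analysis, rough path analysis and
fractional Brownian motions. \emph{Probab. Theory Related Fields} 122 (2002), 108--140.
\bibitem{dm} R. L. Dobrushin and P. Major. Non-central limit theorems for non-linear
functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.
\bibitem{ha} E. J. Hannan. Central limit theorems for time series regression.
\emph{Z. Wahrsch. Verw. Gebiete} 26 (1973), 157--170.
\bibitem{hh} H.-C. Ho and T. Hsing. Limit theorems for functionals of moving averages.
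\emph{Ann. Probab.} 25 (1997), 1636--1669.
\bibitem{hn} Y. Hu and D. Nualart. Parameter estimation for fractional
Ornstein--Uhlenbeck processes. \emph{Statist. Probab. Lett.} 80 (2010), 1030--1038.
\bibitem{hnz} Y. Hu, D. Nualart and H. Zhou. Drift parameter estimation for nonlinear
stochastic differential equations driven by fractional Brownian motion.
\emph{Stochastics} 91 (2019), 1067--1091. Numbering as in arXiv:1803.01032.
\bibitem{hnz2} Y. Hu, D. Nualart and H. Zhou. Parameter estimation for fractional
Ornstein--Uhlenbeck processes of general Hurst parameter. \emph{Stat. Inference Stoch.
Process.} 22 (2019), 111--142.
\bibitem{lnt} Y. Liu, E. Nualart and S. Tindel. LAN property for stochastic differential
equations with additive fractional noise and continuous time observation.
\emph{Stochastic Process. Appl.} 129 (2019), 2880--2902.
\bibitem{ma} N. Marie. On a computable Skorokhod's integral based estimator of the drift
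parameter in fractional SDE. arXiv:2301.05341.
\bibitem{nt} A. Neuenkirch and S. Tindel. A least square-type procedure for parameter
estimation in stochastic differential equations with additive fractional noise.
\emph{Stat. Inference Stoch. Process.} 17 (2014), 99--120.
\bibitem{nu} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed.
Springer, 2006.
\bibitem{or} S. Orey. Growth rate of certain Gaussian processes. \emph{Proc. Sixth
Berkeley Symp. Math. Statist. Probab.}, Vol. 2 (1972), 443--451.
\bibitem{ptv} F. Panloup, S. Tindel and M. Varvenne. A general drift estimation procedure
for stochastic differential equations with additive fractional noise. arXiv:1903.10769.
\bibitem{pt} G. Peccati and C. A. Tudor. Gaussian limits for vector-valued multiple
stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII} (2005), 247--262.
\bibitem{sn} Y. Shimizu and S. Nakajima. Asymptotic normality of least squares estimators
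to stochastic differential equations driven by fractional Brownian motions.
arXiv:2112.12333.
\bibitem{st} W. F. Stout. The Hartman--Wintner law of the iterated logarithm for
martingales. \emph{Ann. Math. Statist.} 41 (1970), 2158--2160.
\bibitem{ta} M. S. Taqqu. Convergence of integrated processes of arbitrary Hermite rank.
\emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 53--83.
\bibitem{wu} W. B. Wu. Strong invariance principles for dependent random variables.
\emph{Ann. Probab.} 35 (2007), 2294--2320.
\end{thebibliography}
\end{document}
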